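\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The Poincar\'e lemma and quasi-homogeneity]{On the Poincar\'e lemma and quasi-homogeneity of normal complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Saito proved that an isolated hypersurface singularity is quasi-homogeneous if and only if its holomorphic de Rham complex is exact. We show that this criterion fails for isolated complete intersection singularities of every dimension $n\geq2$ and every codimension $k\geq2$. More precisely, fix a tangent cone with an isolated singularity. The criterion holds for all germs with this tangent cone exactly when the cone is a hypersurface or an intersection of two quadrics. We also prove the Poincar\'e lemma for all Brieskorn--Hamm singularities with variable coefficients, for K\"ahler, torsion-free and derived differential forms. Among these, the difference between the Milnor and Tjurina numbers can be a fixed positive proportion of an arbitrarily large Milnor number.
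\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Poincar\'e complex and Saito's criterion}

Let $X\subseteq(\bC^{n+k},0)$ be an isolated complete intersection singularity (ICIS) of dimension $n$, with Milnor number $\mu$ and Tjurina number $\tau$. Its Poincar\'e complex is the complex of germs of holomorphic K\"ahler forms
\[
0\to\bC\to\cO_X\xrightarrow{d}\Omega^1_X\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{n+k}_X\to0 .
\]
For $k=1$, K.~Saito \cite{Sa71} proved that the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is quasi-homogeneous;
\item[(b)] $\mu=\tau$;
\item[(c)] the Poincar\'e complex of $X$ is exact.
\end{enumerate}
For complete intersections of positive dimension, (a) and (b) are still equivalent, by theorems of Greuel \cite{Gr80} and Vosegaard \cite{Vo02}, and (a) implies (c) by \cite{Re67}. Pfister and Sch\"onemann \cite{PS89} found curves in $\bC^3$ which satisfy (c) but not (a). This leaves the normal case, which to our knowledge has not been decided.

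\begin{question}\label{q:main}
Is an ICIS of dimension $n\geq2$ with exact Poincar\'e complex quasi-homogeneous?
\end{question}

The answer is negative for all $n\geq2$ and $k\geq2$, and counterexamples occur over nearly every tangent cone. The following theorem is proved in Section \ref{s:cones}.

\begin{theorem}\label{t:cones}
Let $n\geq2$, and let $X_0\subseteq\bC^{n+k}$ be the cone over a smooth projective complete intersection of multidegree $2\leq e_1\leq\dots\leq e_k$. The following are equivalent.
\begin{enumerate}
\item Every germ with tangent cone $X_0$ and exact Poincar\'e complex is quasi-homogeneous.
\item Either $k=1$, or $k=2$ and $e_1=e_2=2$.
\end{enumerate}
In all other cases, one obtains a counterexample to (1) by adding to the last equation of $X_0$ a suitable form of degree $2(e_1+\dots+e_k-n-k)+(n-1)e_k$.
\end{theorem}

\begin{remark}
Reiffen \cite{Re67} derived the Poincar\'e lemma from holomorphic contractibility. Our examples are not holomorphically contractible, so his theorem has no converse for normal singularities. Indeed, let $X$ be a singular ICIS and let $\Phi_t$ be a holomorphic family of maps from a neighborhood of $0$ in $X$ to $X$, over a connected open subset of $\bC$, with $\Phi_1$ the inclusion and $\Phi_0=0$. For $t$ near $1$, the differential of $\Phi_t$ is injective on $T_0X$, so $\Phi_t(0)$ is the singular point. Hence $\Phi_t(0)=0$ for all $t$. For general $t$ near $0$, the map $\Phi_t$ is then a contracting automorphism of $X$. By \cite[Theorem A]{Mo24}, a germ with such an automorphism is quasi-homogeneous.
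\end{remark}

\subsection{Brieskorn--Hamm singularities with variable coefficients}

One might hope to rescue Saito's criterion by using other kinds of forms, or to bound $\mu-\tau$ when the Poincar\'e lemma holds. We consider two other kinds.

The first is the torsion-free complex $\overline\Omega^\bullet_X$, the quotient of $\Omega^\bullet_X$ by the forms that vanish on $X\setminus\{0\}$. For the second, let $\cH^p_q(X)$ be the $q$-th homology module of the $p$-th derived exterior power of the cotangent complex of $X$; an explicit model is recalled in Section \ref{s:bh}. The de Rham differential makes each $\cH^\bullet_q(X)$ a complex, and $\cH^\bullet_0(X)=\Omega^\bullet_X$. Together these complexes form the first page of the local derived Hodge-to-de Rham spectral sequence.

\begin{theorem}\label{t:bh}
Let $n\geq2$ and $N=n+k$, and let $m_1,\dots,m_N\geq2$ be integers. Let $c=(c_{ji})$ be a $k\times N$ matrix of convergent power series such that no maximal minor of $c(0)$ vanishes. Let $X$ be defined by
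\[
\sum_{i=1}^N c_{ji}(x)\,x_i^{m_i}=0,\qquad j=1,\dots,k .
\]
Then:
\begin{enumerate}
\item the Poincar\'e complex of $X$ is exact;
\item the complex $0\to\bC\to\overline\Omega^\bullet_X$ is exact;
\item the complex $\cH^\bullet_q(X)$ is exact for every $q\geq1$.
\end{enumerate}
\end{theorem}

Thus the second page of the spectral sequence is reduced to the constants, just as for a quasi-homogeneous singularity. Nevertheless these germs can be far from quasi-homogeneous.

\begin{theorem}\label{t:gap}
Let $n,k\geq2$, $N=n+k$ and $m_1,\dots,m_N\geq2$. Let $X$ be defined by
\[
x_1^{m_1+1}+\sum_{i=1}^N x_i^{m_i}=0,\qquad
\sum_{i=1}^N i^{\,j-1}x_i^{m_i}=0\quad(2\leq j\leq k).
\]
Then $X$ satisfies the conclusions of Theorem \ref{t:bh}, and
\[
\mu-\tau\ \geq\ (m_1-2)\prod_{i=2}^N(m_i-1).
\]
In particular, $X$ is not quasi-homogeneous if $m_1\geq3$.
\end{theorem}

These theorems are proved in Sections \ref{s:bh} and \ref{s:gap}.

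\begin{example}
The normal surface singularity
\[
x^4+x^3+y^2+z^2+w^2=x^3+2y^2+3z^2+4w^2=0
\]
answers Question \ref{q:main} in the negative.
\end{example}

\begin{example}
Take all $m_i$ equal to $m$. Hamm's formula \cite{Ha72} gives
\[
\mu=\sum_{r=n+1}^{N}\binom{N}{r}\binom{r-1}{n}(m-1)^r .
\]
Hence $\liminf_{m\to\infty}(\mu-\tau)/\mu\geq\binom{N-1}{n}^{-1}$. For surfaces in $\bC^4$ this lower bound is $1/3$.
\end{example}

\subsection{Relation to work of Pfister--Sch\"onemann and others}

The curves of \cite{PS89} were found by computer, using Wall's classification and Mora's algorithm. Our constructions need no computer, and both use the hypothesis $n\geq2$. For projective curves, He and Wang \cite{HW26} have recently related degeneration of the derived Hodge-to-de Rham spectral sequence to quasi-homogeneity of the singularities. Theorems \ref{t:bh} and \ref{t:gap} show that in higher dimension, degeneration of the local spectral sequence does not imply quasi-homogeneity.

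Several of our tools are classical. The duality between local cohomology of forms and symmetric powers of $T^1$ comes from \cite{Gr80}. The description of vector fields used in Proposition \ref{p:socle} is due to Kersken, Aleksandrov and Wahl \cite{Ke84,Al85,Wa87}. The linear complexes of Section \ref{s:bh} are exterior powers of the presentation of logarithmic forms along a generic hyperplane arrangement; compare \cite{DK93}.

\subsection{Notations}\label{ss:notation}

From now on $n\geq2$, $N=n+k$ and $R=\bC\{x_1,\dots,x_N\}$. We write $\fm=(x_1,\dots,x_N)$, and $\Omega^p$ for the module of germs of holomorphic $p$-forms on $\bC^N$. If $F=(F_1,\dots,F_k)$ defines the ICIS $X$, then $\Omega^p_X=\Omega^p/K^p_F$ and $T^1_X=R^k/M_F$, where
\[
K^p_F=\sum_jF_j\Omega^p+\sum_jdF_j\wedge\Omega^{p-1},\qquad
M_F=\sum_iR\,\frac{\partial F}{\partial x_i}+\sum_jF_jR^k .
\]
We have $\tau=\dim T^1_X$, and $\Omega^p_X$ has finite length for $p>n$. The standard basis of $R^k$ is $y_1,\dots,y_k$.

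Suppose that the $x_i$ have positive rational weights, and that $f_1,\dots,f_k$ are homogeneous of weights $e_1,\dots,e_k$ and define an ICIS $X_0$. We call $X=\{F=0\}$ a \emph{positive deformation} of $X_0$ if every term of $F_j-f_j$ has weight greater than $e_j$. We give $dx_i$ the weight of $x_i$, and $y_j$ the weight $-e_j$. The \emph{initial form} of a nonzero element is its component of lowest weight, and this weight is its \emph{order}. For a submodule $K$, we write $\ini K$ for the span of the initial forms of its elements. For a positive deformation we have
\[
\ini K^p_f\subseteq\ini K^p_F,\qquad \ini M_f\subseteq\ini M_F .
\]
Let $E$ be the Euler vector field and $\iota$ the contraction with $E$. On forms of weight $w$, Cartan's formula reads $d\iota+\iota d=w$.

We use the following known facts about an ICIS $X$ of dimension $n$.
\begin{enumerate}
\item[(G1)] The sequence $0\to\bC\to\cO_X\to\dots\to\Omega^n_X$ is exact, and $\dim\Omega^n_X/d\Omega^{n-1}_X=\mu$ \cite{Gr75}.
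\item[(G2)] The module $\Omega^p_X$ is torsion-free for $p<n$ \cite{Gr75}.
\item[(G3)] If $X$ is quasi-homogeneous, then $\mu=\tau$ \cite{Gr80}.
\item[(G4)] A positive deformation of a quasi-homogeneous ICIS is an ICIS with the same Milnor number \cite{GH78}.
\end{enumerate}
We also use the acyclicity lemma \cite{PSz73} in the following form. Over a positively graded Cohen--Macaulay algebra of dimension $n$, consider a complex of finite graded free modules in homological degrees $0,\dots,n$. If its homology in positive degrees has finite length, then that homology vanishes.

\section{Proof of Theorem \ref{t:cones}}\label{s:cones}

We will perturb $X_0$ in a degree which is too high to change the lengths of the modules $\Omega^p_{X_0}$ for $p>n$, but in which $T^1_{X_0}$ is still nonzero. The next two lemmas show that this suffices.

\begin{lemma}\label{l:exact}
Let $X$ be a positive deformation of $X_0$. If $\ini K^p_F\subseteq K^p_f$ for all $p>n$, then the Poincar\'e complex of $X$ is exact.
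\end{lemma}

\begin{proof}
Filter the finite-dimensional complex $\Omega^{n+1}_X\to\dots\to\Omega^N_X$ by order. By hypothesis, the associated graded complex is $\Omega^{n+1}_{X_0}\to\dots\to\Omega^N_{X_0}$. The Poincar\'e complex of $X_0$ is exact. Hence that of $X$ is exact in degrees greater than $n+1$. Comparing Euler characteristics, the space $Z$ of closed forms in $\Omega^{n+1}_X$ has dimension
\[
\dim Z=\dim d\Omega^n_{X_0}=\mu(X_0).
\]
We have $d\Omega^n_X\subseteq Z$ and $\gr(d\Omega^n_X)\supseteq d\Omega^n_{X_0}$, so $d\Omega^n_X=Z$. By (G1) and (G4), the surjection $\Omega^n_X/d\Omega^{n-1}_X\to Z$ is a map between spaces of the same dimension, and is therefore bijective. The degrees less than $n$ are covered by (G1).
\end{proof}

\begin{lemma}\label{l:gap}
Let $X$ be a positive deformation of $X_0$, and let $\gamma\in R^k$ be the initial form of $F-f$. Then $\mu(X)-\tau(X)$ is at least the dimension of the submodule of $T^1_{X_0}$ generated by $\gamma$.
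\end{lemma}

\begin{proof}
Let $\nu>0$ be the weight of $\gamma$. The vector with entries $E(F_j)-e_jF_j$ lies in $M_F$ and has initial form $\nu\gamma$. Thus $\ini M_F$ contains both $\ini M_f$ and $\bC[x]\gamma$. It follows that $\tau(X)\leq\dim T^1_{X_0}/R\gamma$. Finally, $\tau(X_0)=\mu(X_0)=\mu(X)$ by (G3) and (G4).
\end{proof}

\subsection{Two degree bounds}

In the rest of this section $X_0$ is as in Theorem \ref{t:cones}, and all $x_i$ have weight $1$. Put
\[
A=\bC[x]/(f),\qquad U=X_0\setminus\{0\},\qquad a=\sum_je_j-N,\qquad \sigma=a+ne_k .
\]
The ring $A$ is normal and Gorenstein with canonical module $A(a)$. The volume form $\omega=dx_1\cdots dx_N/df_1\cdots df_k$ on $U$ has degree $-a$. Modules of finite length such as $T^1_{X_0}$ and $\Omega^{n+1}_{X_0}$ can be computed over $A$.

Introduce variables $\eta_j$ of degree $e_j$. Let $C^p$ be the complex with terms
\[
C^p_q=A\otimes\textstyle\bigwedge^{p-q}\langle dx_1,\dots,dx_N\rangle\otimes\bC[\eta]_q
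\]
and differential $\sum_jdf_j\wedge\partial/\partial\eta_j$. Here $\bC[\eta]_q$ is spanned by the products of $q$ variables. Then $H_0(C^p)=\Omega^p_A$. Since the $df_j$ are independent at every point of $U$, the higher homology has finite length. By the acyclicity lemma, $C^p$ is a free resolution of $\Omega^p_A$ for $p\leq n$.

The dual complex $(C^p)^*$ has terms $A\otimes\bigwedge^{p-q}\langle\partial_1,\dots,\partial_N\rangle\otimes\bC[y]_q$, and its differential is contraction with $\sum_jy_j\,df_j$. Graded local duality identifies the graded dual of $\mathbb{H}^i_\fm(C^p)$ with $H^{n-i}((C^p)^*)(a)$. All the homology of $C^{n+1}$ has finite length, while $C^{n-1}$ resolves $\Omega^{n-1}_A$. So for every degree $w$ we obtain
\begin{align}
\bigl((\Omega^{n+1}_A)_w\bigr)^\vee&\cong H^n\bigl((C^{n+1})^*\bigr)_{a-w},\label{e:dual1}\\
\bigl(H^1_\fm(\Omega^{n-1}_A)_w\bigr)^\vee&\cong\bigl(\Sym_A^{n-1}T^1_{X_0}\bigr)_{a-w},\label{e:dual2}
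\end{align}
compatibly with the action of $A$.

\begin{proposition}\label{p:top}
The module $\Omega^{n+1}_A$ vanishes in degrees greater than $\sigma$.
\end{proposition}

\begin{proof}
The lowest degree occurring in $(C^{n+1}_n)^*$ is $-1-ne_k$. By \eqref{e:dual1}, it suffices to show that there is no nonzero cocycle of this degree.

Call an index $j$ \emph{top} if $e_j=e_k$. Let $I'\subseteq\bC[x]$ be the ideal generated by the $f_j$ with $j$ not top. A cocycle of degree $-1-ne_k$ has the form $\sum_iP_i(y)\partial_i$, where the $P_i$ have constant coefficients and involve only the top variables. It satisfies
\[
\sum_{i,j}P_i(y)\,y_j\,\partial_if_j=0\quad\text{in }A[y].
\]
Suppose that it is nonzero, and give the top variables general values. We obtain a nonzero constant vector field $\xi$ and a general linear combination $h$ of the top equations. The identity says that $\xi(h)$, and $\xi(f_j)$ for $j$ not top, lie in $(f)$. Since their degrees are less than $e_k$, they lie in $I'$.

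Let $\Lambda\subseteq\bC^N$ be the vector space of constant vector fields preserving $I'$; it does not depend on $h$. Translations by $\Lambda$ preserve $I'$, and $I'\subseteq\fm^2$. Hence every element of $I'$ vanishes to second order along $\Lambda$. We have $\xi\in\Lambda$ and $\xi(h|_\Lambda)=0$, so $h|_\Lambda$ and its differential vanish at the point $\xi$. By Bertini's theorem, $\xi$ lies in the base locus of the top equations on $\Lambda$. Thus $\xi\in U$.

If some $j$ is not top, then $df_j$ vanishes at $\xi$. Otherwise $\Lambda=\bC^N$ and $dh$ vanishes at $\xi$. Both cases contradict the independence of $df_1,\dots,df_k$ on $U$.
\end{proof}

\begin{proposition}\label{p:socle}
There is a form $g$ of degree $D=2a+(n-1)e_k$ such that $gy_k\neq0$ in $T^1_{X_0}$.
\end{proposition}

\begin{proof}
The module $H^1_\fm(\Omega^{n-1}_A)=\Gamma(U,\Omega^{n-1}_U)/\Omega^{n-1}_A$ is generated by $\iota\omega$. This is the known statement that the vector fields on $X_0$ are generated by the Euler field and the Hamiltonian ones \cite{Ke84,Al85,Wa87}. We include a proof.

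The module $\Omega^{n-2}_A$ has a free resolution of length $n-2$. So it has depth at least $2$ and equals $\Gamma(U,\Omega^{n-2}_U)$. Let $\beta$ be an $(n-1)$-form on $U$ of degree $w$. Then $\iota\beta\in\Omega^{n-2}_A$. If $w\neq0$, subtracting the K\"ahler form $w^{-1}d\iota\beta$ reduces us to the case $\iota\beta=0$. If $w=0$ and $n>2$, then $\iota\beta=0$ for degree reasons. If $w=0$ and $n=2$, then $\iota\beta$ is a constant. This constant is zero, since otherwise $\beta$ would give a connection on the ample line bundle $\cO(1)$ of the projective curve $U/\bC^*$. As $E$ has no zeros on $U$, a form $\beta$ with $\iota\beta=0$ is a multiple of $\iota\omega$ by an element of $\Gamma(U,\cO_U)=A$. This proves the statement.

The generator $\iota\omega$ has degree $-a$. By \eqref{e:dual2}, the socle of the finite length module $\Sym_A^{n-1}T^1_{X_0}$ is therefore concentrated in degree $2a$. The element $y_k^{n-1}$ is nonzero in this module, because all relations have coefficients in $\fm$. Hence some homogeneous multiple $gy_k^{n-1}$ is a nonzero element of the socle. Then $\deg g=D$ and $gy_k\neq0$.
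\end{proof}

\subsection{The perturbation}

\begin{proof}[Proof of Theorem \ref{t:cones}]
The germs with tangent cone $X_0$ are its positive deformations.

Assume (2). If $k=1$, then (1) is Saito's theorem. For two quadrics we may take $f_1=\sum x_i^2$ and $f_2=\sum c_ix_i^2$ with distinct $c_i$. In $T^1_{X_0}$ we have $x_i(y_1+c_iy_2)=0$. So this module is killed by $x_ix_l$ for $i\neq l$, and then also by $x_i^3$, because it is killed by $x_if_1$. Thus $T^1_{X_0}$ vanishes in positive degrees. The higher terms of a positive deformation can therefore be removed degree by degree, by formal changes of coordinates and equations. By Artin approximation \cite{Ar68}, the germ is isomorphic to $X_0$. This proves (1).

Now assume that (2) fails, and put $s=\sum_{j<k}(e_j-1)\geq1$. Since $a=s+e_k-1-n$, we have
\begin{equation}\label{e:numbers}
D+n=\sigma+s-1,\qquad D-e_k=2(s-1)+n(e_k-2)>0 .
\end{equation}
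With $g$ as in Proposition \ref{p:socle}, let $X$ be the positive deformation defined by $F=(f_1,\dots,f_{k-1},f_k+g)$. By Lemma \ref{l:gap} and (G3), it is not quasi-homogeneous. It remains to check the hypothesis of Lemma \ref{l:exact}.

\emph{The case $p=n+1$.} Let $\kappa=\sum_j(F_j\zeta_j+dF_j\wedge\xi_j)$ be a nonzero element of $K^{n+1}_F$. Let $\kappa_0\in K^{n+1}_f$ be the same expression with $f$ in place of $F$, so that
\[
\kappa-\kappa_0=g\zeta_k+dg\wedge\xi_k .
\]
Let $\xi$ be the part of the $n$-form $\xi_k$ with constant coefficients.

If $\xi=0$, then $\kappa-\kappa_0$ has order at least $D+n+1>\sigma$. So the initial form of $\kappa$ either is a homogeneous component of $\kappa_0$ or has degree greater than $\sigma$. By Proposition \ref{p:top}, it lies in $K^{n+1}_f$ in both cases.

If $\xi\neq0$, we claim that the component of $\kappa_0$ of degree $e_k+n$ is nonzero. Otherwise, wedging this component with $df_1\wedge\dots\wedge df_{k-1}$ gives $df_1\wedge\dots\wedge df_k\wedge\xi\in(f)\Omega^N$. This means that $\xi$ restricts to zero on $U$. Then $\iota\xi=0$ in $\Omega^{n-1}_{X_0}$ by (G2), and $n\xi=d\iota\xi=0$ in $\Omega^n_{X_0}$. This is impossible, since $K^n_f\subseteq\fm\Omega^n$, and the claim follows. As $\kappa-\kappa_0$ has order at least $D+n>e_k+n$, the forms $\kappa$ and $\kappa_0$ have the same initial form.

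\emph{The case $p\geq n+2$.} It suffices to show that $\fm^{D-1}$ kills $\Omega^p_{X_0}$, since then $K^p_F\subseteq K^p_f$. By Proposition \ref{p:top}, the ideal $\fm^{\sigma-n}$ kills $\Omega^{n+1}_{X_0}$, and hence $\Omega^p_{X_0}$. If $s\geq2$, then $D-1\geq\sigma-n$ by \eqref{e:numbers}, and we are done.

If $s=1$, then $k=2$ and $e_1=2$, and only $p=N$ has to be considered. The module $\Omega^N_{X_0}$ is killed by $f_2$ and by the linear forms $\partial_if_1$. The common kernel of these linear forms meets $\{f_2=0\}$ only at the origin, as the singularity is isolated. So this kernel is either zero or a line on which $f_2$ is nonzero. Hence $\fm^{e_2}$ kills $\Omega^N_{X_0}$, and $D-1\geq e_2$ by \eqref{e:numbers}.
\end{proof}

\section{Proof of Theorem \ref{t:bh}}\label{s:bh}

Put $u_i=x_i^{m_i}$, $F_j=\sum_ic_{ji}u_i$ and $f_j=\sum_ic_{ji}(0)u_i$, and give $x_i$ the weight $1/m_i$. Then $X_0=\{f=0\}$ is an ICIS \cite{Ha72}, and $X$ is a positive deformation of it. This time the perturbation may have small weight, so we control it by a second grading.

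\subsection{The derived de Rham algebra}

We use the standard Koszul model; compare \cite{FT85}. Let $\cL$ be the supercommutative algebra obtained from $\Omega^\bullet$ by adjoining odd variables $\theta_1,\dots,\theta_k$ and even variables $\eta_1,\dots,\eta_k$, all of weight $1$. Let $\cL^p_q$ be its part of degree $p$ in the $dx_i,\eta_j$ and of degree $q$ in the $\theta_j,\eta_j$. Extend $d$ by $d\theta_j=\eta_j$ and $d\eta_j=0$. Let $\partial$ be the odd derivation which vanishes on $\Omega^\bullet$ and satisfies
\[
\partial\theta_j=F_j,\qquad\partial\eta_j=-dF_j .
\]
Then $d$ and $\partial$ are anticommuting differentials, and $\cH^p_q(X)=H_q(\cL^p,\partial)$. For $q\geq1$ this module has finite length. So it can also be computed from the complex $\widehat\cL^p$ with formal power series coefficients.

Define $\partial_0$ in the same way, using $f$. It preserves weights, and $\partial-\partial_0$ raises them. Extend $\iota$ by $\iota\eta_j=\theta_j$ and $\iota\theta_j=0$. Then $\iota$ anticommutes with $\partial_0$, and Cartan's formula holds on $\cL$.

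For a monomial of $\cL$, let $v_i$ be its total degree in $x_i$ and $dx_i$. Its \emph{level} is $\sum_i\lfloor v_i/m_i\rfloor$. The differential $\partial_0$ raises the level by exactly one. The level is superadditive under multiplication, and all monomials of $F_j$ and $dF_j$ have positive level. Hence \emph{all monomials of a $\partial$-boundary have positive level}.

Fix $r=(r_i)$ with $0\leq r_i<m_i$, and let $I=\{i: r_i\neq0\}$. Put $\epsilon_i=du_i/u_i$ for $i\in I$, and $\epsilon_i=du_i$ for $i\notin I$. The monomials with $v_i\equiv r_i \pmod{m_i}$ for all $i$ span the $\partial_0$-stable space
\begin{equation}\label{e:summand}
x^r\,\bC[u]\otimes\textstyle\bigwedge\langle\epsilon_1,\dots,\epsilon_N\rangle\otimes\bigwedge\langle\theta_1,\dots,\theta_k\rangle\otimes\bC[\eta].
\end{equation}
On it, the level is the degree in $u$ plus the number of factors $\epsilon_i$ with $i\notin I$.

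Let $V$ be the $n$-dimensional kernel of $c(0)$, and let $S=\bC[u]/(f)$ be its coordinate ring. By the hypothesis on minors, any $n$ of the $u_i$ form a basis of $V^\vee$.

\begin{lemma}\label{l:linear}
Consider $(\cL^p,\partial_0)$ with polynomial coefficients.
\begin{enumerate}
\item If $p\leq n$, its homology vanishes in degrees $q\geq1$.
\item If $p>n$, every cycle whose monomials all have positive level is a boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the summand \eqref{e:summand}. The $f_j$ form a regular sequence in $\bC[u]$. Setting $\theta_j=f_j=0$ therefore gives a quasi-isomorphism onto $S\otimes\bigwedge\langle\epsilon\rangle\otimes\bC[\eta]$, where
\[
-\partial_0\eta_j=\sum_{i\in I}c_{ji}(0)u_i\epsilon_i+\sum_{i\notin I}c_{ji}(0)\epsilon_i .
\]
These $k$ elements are linearly independent at every point of $V\setminus\{0\}$. Indeed, a nonzero combination of the rows of $c(0)$ has at least $n+1$ nonzero entries, while a nonzero point of $V$ has at most $n-1$ zero coordinates.

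The matrix $(c_{ji}(0))_{i\notin I}$ has rank $t=\min(k,N-|I|)$. After a constant linear change of the $\eta_j$, we may use $\partial_0\eta_1,\dots,\partial_0\eta_t$ as generators in place of $t$ of the $\epsilon_i$ with $i\notin I$. We may also assume that $\partial_0\eta_j$ for $j>t$ involves only the $\epsilon_i$ with $i\in I$. These changes respect the level. The elements $\eta_j,\partial_0\eta_j$ with $j\leq t$ generate a tensor factor with homology $\bC$, which we discard.

If $t=k$, what remains is an exterior algebra over $S$ on $n$ generators with zero differential. Both assertions are then clear.

If $t<k$, what remains is
\[
B=S\otimes\textstyle\bigwedge\langle\epsilon_i:i\in I\rangle\otimes\bC[\eta_{t+1},\dots,\eta_k].
\]
Here the level is the degree in $S$, and the differential is given by matrices of linear forms. Over $V\setminus\{0\}$, the complex $B^p$ resolves the $p$-th exterior power of a vector bundle of rank $|I|-(k-t)=n$. Assertion (1) follows from the acyclicity lemma.

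For $p>n$, the complex $B^p$ is exact over $V\setminus\{0\}$. Fix a homological degree $q$ and a level $\ell\geq1$. We obtain a bounded exact complex on $\bP(V)=\bP^{n-1}$ whose term in degree $q+i$ is a sum of copies of $\cO(\ell-i)$. We have $H^i(\bP^{n-1},\cO(\ell-i-1))=0$ for all $i\geq1$. So the complex of global sections is exact in degree $q$. This is assertion (2).
\end{proof}

\begin{proposition}\label{p:lift}
In $\widehat\cL^p_q$, every nonzero homogeneous $\partial_0$-cycle is the initial form of a $\partial$-cycle, and the initial form of every nonzero $\partial$-boundary is a $\partial_0$-boundary.
\end{proposition}

\begin{proof}
Let $p>n$, and let $\xi$ be a nonzero $\partial$-boundary. Its initial form is a $\partial_0$-cycle whose monomials have positive level. By Lemma \ref{l:linear}, it equals $\partial_0\zeta_1$ for some $\zeta_1$ of the same weight. This is the second assertion.

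Repeating the argument with $\xi-\partial\zeta_1$ and passing to the limit, we write $\xi=\partial\zeta$, where the order of $\zeta$ is at least that of $\xi$. Apply this to $\xi=\partial z$, where $z$ is a homogeneous $\partial_0$-cycle. Then $\zeta$ has larger order than $z$, so $z-\zeta$ is a $\partial$-cycle with initial form $z$.

Now let $p\leq n$. The first assertion is trivial for $q=0$. For $q\geq1$, a homogeneous cycle has the form $\partial_0\zeta$ by Lemma \ref{l:linear}, and is the initial form of $\partial\zeta$. For the second assertion, let $\xi=\partial\zeta\neq0$. As long as the initial form of $\zeta$ is a $\partial_0$-cycle, we can raise the order of $\zeta$ by subtracting a $\partial$-cycle. The order of $\zeta$ never exceeds that of $\xi$, so this process stops. At that point the initial form of $\xi$ is $\partial_0$ of the initial form of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bh}(1) and (3)]
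The boundaries in $\cL^p_0=\Omega^p$ form the module $K^p_F$. So (1) follows from Proposition \ref{p:lift} and Lemma \ref{l:exact}.

For (3), let $q\geq1$, and let $\xi\in\widehat\cL^p_q$ be a nonzero $\partial$-cycle such that $d\xi$ is a $\partial$-boundary. Let $\xi_0$ be its initial form, of weight $w\geq1$. By Proposition \ref{p:lift}, we have $d\xi_0=\partial_0\beta$ for some $\beta$ of weight $w$. Cartan's formula gives
\[
w\xi_0=d(\iota\xi_0)-\partial_0(\iota\beta).
\]
Lift the $\partial_0$-cycle $\iota\xi_0$ to a $\partial$-cycle $\alpha$. Then $\xi-w^{-1}(d\alpha-\partial\iota\beta)$ satisfies the same hypotheses as $\xi$ and has larger order. Iterating, we write $\xi$ as the sum of a $\partial$-boundary and of $d$ applied to a $\partial$-cycle.
\end{proof}

\subsection{Torsion forms}

Let $T\subseteq\Omega^n_X$ and $T_0\subseteq\Omega^n_{X_0}$ be the torsion submodules. Thus $T$ is the kernel of the map $\Omega^n_X\to\Omega^N/(F)\Omega^N$ given by wedging with $dF_1\wedge\dots\wedge dF_k$. It has finite length, so it is unchanged by completion. By Proposition \ref{p:lift}, we may identify $\gr\Omega^p_X$ with the graded module of K\"ahler $p$-forms on $X_0$, for every $p$.

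\begin{lemma}\label{l:torsion}
We have $\gr T=T_0$.
\end{lemma}

\begin{proof}
The submodule $\gr T$ has finite length, so it lies in $T_0$. For the other inclusion, let $\widehat\Omega^N_{\geq\ell}$ be the space of formal $N$-forms whose monomials have level at least $\ell$. Consider
\begin{gather*}
\Psi:\widehat\Omega^n\oplus(\widehat\Omega^N_{\geq k-1})^k\to\widehat\Omega^N_{\geq k},\\
\Psi(\alpha,\beta)=dF_1\wedge\dots\wedge dF_k\wedge\alpha+\sum_jF_j\beta_j .
\end{gather*}
Let $\Psi_0$ be the analogous map for $f$. Shift the weights on the source so that $\Psi_0$ preserves weights; then $\Psi-\Psi_0$ raises them. Every homogeneous element of $T_0$ is represented by the first component of a homogeneous element of $\ker\Psi_0$. Indeed, multiplication by $f_j$ raises the level by exactly one, so components of the $\beta_j$ of level less than $k-1$ can be dropped.

If $\Psi_0$ is surjective in each weight, successive approximation lifts every homogeneous element of $\ker\Psi_0$ to $\ker\Psi$, and the lemma follows. So it remains to prove this surjectivity.

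In the summand \eqref{e:summand}, the $N$-forms are the $\bC[u]$-multiples of $\gamma=x^r\epsilon_1\wedge\dots\wedge\epsilon_N$, which has level $N-|I|$. For any set $J$ of $k$ indices, the form
\[
df_1\wedge\dots\wedge df_k\wedge x^r\textstyle\bigwedge_{i\notin J}\epsilon_i
\]
is a nonzero constant multiple of $\bigl(\prod_{i\in J\cap I}u_i\bigr)\gamma$. If $|I|\leq n$, we obtain $\gamma$ itself, and we are done.

If $|I|>n$, we obtain $\gamma$ times any squarefree monomial of degree $|I|-n$ in the $u_i$ with $i\in I$. These forms have level $k$. It suffices to show that the squarefree monomials in question span $S_{|I|-n}$. The $u_i$ with $i\in I$ generate $S$. A monomial of degree $|I|-n$ in them omits at least $n$ of them, and the omitted ones span $S_1$. So a repeated factor can be replaced by a linear combination of omitted variables. This increases the number of distinct factors, and the claim follows by induction.
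\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bh}(2)]
By (G1) and (G2), we must show that $T\to\Omega^n_X/d\Omega^{n-1}_X$ is bijective.

Consider first $X_0$. For $\alpha\in\Omega^n_{X_0}$ of weight $w$, we have $w\alpha=d\iota\alpha+\iota d\alpha$, and $\iota d\alpha$ is torsion. If $\alpha$ is itself torsion, then $\iota\alpha=0$ by (G2). Hence $d$ is injective on $T_0$, and $T_0\to\Omega^n_{X_0}/d\Omega^{n-1}_{X_0}$ is bijective.

By Lemma \ref{l:torsion}, $d$ is then injective on $T$, so $T\cap d\Omega^{n-1}_X=0$. Moreover $\dim T=\dim T_0=\mu(X_0)=\mu(X)$. We conclude by (G1).
\end{proof}

\section{Proof of Theorem \ref{t:gap}}\label{s:gap}

The equations have the form required in Theorem \ref{t:bh}, with $c_{11}=1+x_1$ and with $c(0)=(i^{\,j-1})$ a Vandermonde matrix. We keep the notation of Section \ref{s:bh}. Here $F-f=x_1u_1y_1$. By Lemma \ref{l:gap}, it suffices to show that the elements
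\[
x^ru_1y_1,\qquad 1\leq r_1\leq m_1-2,\quad 0\leq r_i\leq m_i-2\ \ (i\geq2),
\]
are linearly independent in $T^1_{X_0}$. The module $M_f$ is graded by the exponents modulo $(m_1,\dots,m_N)$, and these elements lie in distinct components. So we only need to show that each of them is nonzero.

Fix $r$. The part of $R^k$ in the same component and of the same weight as $x^ru_1y_1$ has the basis $x^ru_iy_j$. We identify it with the space of $k\times N$ matrices. Since $r_i\leq m_i-2$, a monomial $x^ru_l$ is divisible by $x_i^{m_i-1}$ only if $l=i$. So the corresponding part of $M_f$ is spanned by the elements $x^rx_i\,\partial f/\partial x_i$ and $x^rf_jy_l$. In other words, it consists of the matrices
\[
Pc(0)+c(0)\Delta,
\]
with $P$ an arbitrary $k\times k$ matrix and $\Delta$ a diagonal $N\times N$ matrix.

Suppose that the matrix unit in position $(1,1)$ has this form. Then the last $N-1$ columns of $c(0)$ are eigenvectors of $P$. There are at least $k+1$ of them because $n\geq2$, and any $k$ of them are independent. Hence $P$ is a scalar matrix. Comparing first columns, $(1,0,\dots,0)$ is then a multiple of $(1,1,\dots,1)$. This is false because $k\geq2$. The inequality follows, and the last assertion is a consequence of (G3). \qed

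\end{document}
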